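\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\D}[2]{\mathbb{D}(#1\,\Vert\,#2)}
\newcommand{\TV}[2]{\mathbb{V}(#1,#2)}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\eqdef}{\triangleq}

\begin{document}
\title{Keyless Covert Communication over\\ Two-Way Channels with Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider covert communication over binary-input discrete memoryless two-way channels when the users share little or no secret key and the eavesdropper has a much better channel than either of them. We show that any dependence between the noises at the two users, however weak, allows both to send on the order of $\sqrt n$ covert bits in $n$ channel uses without a key, provided the eavesdropper's noise is independent of theirs. A single-letter variance condition extends this conclusion to eavesdroppers with correlated noise. We then determine what the missing key costs. When the users' links are attenuated by a factor $\eps$ and the eavesdropper's noise is independent, we characterize the covert capacity region at every key throughput up to a factor $\eps^{o(1)}$. The sum throughput is of order $\eps^2$ with a long key and $\eps^{q+o(1)}$ without a key, where $q$ is a hypercontractivity index of the noise. The main technical contribution is the converse, which holds for all adaptive codes. It shows that a hypercontractive inequality survives covert interaction, and uses it to limit how much better than the eavesdropper one user can predict the other's symbols.
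\end{abstract}

\section{Introduction}

A transmission is covert when an eavesdropper cannot tell whether it takes place. Over a noisy memoryless channel, covertness limits a transmitter to the order of $\sqrt n$ bits in $n$ channel uses~\cite{Bash}, and the constant in this square root law is known~\cite{Wang,Bloch}. Codes that attain it generally consume a secret key whose length is also of order $\sqrt n$. Over a binary-input point-to-point channel, the key can be dropped when the non-innocent symbol creates a larger relative entropy at the receiver than at the eavesdropper~\cite{Che,Bloch}. Users who wish to hide can rarely guarantee such an advantage.

Similar advantages are required for keyless operation over multiple-access channels~\cite{Arumugam} and in recent noise-modulation schemes~\cite{NoiseMod}. A channel state known to the transmitter can yield positive covert rates~\cite{Lee}, and a key can sometimes be extracted from it~\cite{Zivari}. That extraction needs either a state that both terminals know or a link good enough to carry the reconciliation. Covert key generation has also been studied with an additional public channel~\cite{Tahmasbi}.

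Our starting point is the work of Erdo\u{g}an, Kann, Nosratinia, and Bloch~\cite{EKNB} on covert communication over Shannon's two-way channel~\cite{Shannon61}. They treat alarm channels in which each user's link is better than the eavesdropper's, and they give an outer bound for general channels. They leave two questions open. The first is what can be achieved when the users lack that advantage. The second is how a converse can account for the secrecy that keyless covertness implicitly demands. Their outer bound is the same with or without a key, and they explain why the usual single-letter arguments lose this information in the square root regime.

We address both questions for users with no advantage at all. We provide i) a single-letter condition on the noise under which the square root law holds without a key, however good the eavesdropper's channel is; ii) a key-dependent outer bound for all adaptive codes over two-way channels with weak links, with or without alarms; and iii) a matching inner bound when the eavesdropper's noise is independent of the users' noises. For links of strength $\eps$ and key throughput $k$, the bounds show that the largest throughput of User $i$ is
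\[
\eps^{2+o(1)}\min\{1,k+\eps^{q}\}^{1-2/q_i},\qquad q=\min\{q_1,q_2\},
\]
where $q_1,q_2$ are the two hypercontractivity indices of the users' noises.

The natural approach would be to distill a key from the noise by discussion~\cite{Maurer}, but the discussion must itself be covert. With the codes of~\cite{Bloch}, each bit of discussion consumes on the order of $\eps^{-2}$ key bits, while it yields only a bounded number~\cite{LCV17}. Our scheme never reconciles the noise. A user transmits only after observing a rare noise pattern, a form of Shannon strategy~\cite{Shannon58}. Replacing shared randomness by weakly correlated sources is an idea due to Ahlswede and Cai for arbitrarily varying channels~\cite{AhlswedeCai}. Rare events of such sources, and their link with hypercontractivity, are used in communication complexity by Bavarian, Gavinsky, and Ito~\cite{BGI}.

The converse is the harder part. Entropic forms of hypercontractivity~\cite{AG,Carlen,Nair} have served to bound key generation~\cite{LCV15,LCV17} and non-local correlations~\cite{Beigi}, and tracking the dependence that a two-way channel creates goes back to Hekstra and Willems~\cite{HW}. Here it is not enough to charge the users for all the information that crosses their links. They may exchange on the order of $\eps^2\sqrt n$ nats through noise-like symbols, which far exceeds the bound we seek. We show that only the symbols that the other user can predict need to be charged.

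Section~\ref{sec:notation} fixes notation and Section~\ref{sec:model} defines the model. Section~\ref{sec:prelim} introduces the signaling method and the hypercontractivity indices. Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them, with the auxiliary lemmas established in the appendices.

\section{Notation}\label{sec:notation}

Logarithms are natural. We write $\D PQ$ for relative entropy, $\TV PQ=\frac12\sum_x|P(x)-Q(x)|$, and $\chi_2(P\Vert Q)=\sum_x(P(x)-Q(x))^2/Q(x)$. We use the standard bounds $2\TV PQ^2\le\D PQ\le\chi_2(P\Vert Q)$. The binary entropy $h_b$ satisfies $x\log\frac1x\le h_b(x)\le x\log\frac ex$. The marginals of a distribution $\nu$ on $\mathcal Y_1\times\mathcal Y_2$ are $\nu^{(1)}$ and $\nu^{(2)}$. All random variables take finitely many values. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Two-Way Covert Communication Model}\label{sec:model}

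We use the model of~\cite{EKNB}, to which we add a key. A memoryless kernel $W_{Y_1Y_2Z|X_1X_2}$ with finite output alphabets takes an input $X_i\in\{0,1\}$ from User $i\in\{1,2\}$. It delivers $Y_i$ to User $i$ and $Z$ to an eavesdropper. The symbol $0$ is innocent, and we call the symbol $1$ a \emph{pulse}. For an input pair $x\in\{00,01,10,11\}$, let $P_x$ be the law of $(Y_1,Y_2)$ and $Q_x$ the law of $Z$. We call the outputs under the input $00$ the \emph{noises}. Throughout, we assume the following.
\begin{enumerate}
\item $P_{00}$ has full support on $\mathcal Y_1\times\mathcal Y_2$.
\item Each user can be heard by the other: $P^{(2)}_{10}\ne P^{(2)}_{00}$ and $P^{(1)}_{01}\ne P^{(1)}_{00}$.
\item $Q_{10}\ll Q_{00}$, $Q_{01}\ll Q_{00}$, and
\[
\beta\eqdef\min\{\TV Q{Q_{00}}:Q\in\mathrm{conv}\{Q_{01},Q_{10},Q_{11}\}\}>0.
\]
\end{enumerate}
The third assumption places us in the square root regime. It does not require $Q_{11}\ll Q_{00}$, so the alarm channels of~\cite{EKNB} are allowed.

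The messages $W_1,W_2$ and a shared key $S$ are independent and uniform on sets of sizes $M_1,M_2,K$. At time $t\le n$, User $i$ sends a function $X_{i,t}$ of $W_i$, $S$, and its past outputs. After $n$ uses, it estimates the other message from $W_i$, $S$, and all its outputs. The code is public. Let $P_e^{(n)}$ be the probability that either estimate is wrong, and let $\widehat Q^n$ be the law of $Z^n$.

\begin{definition}
For $\delta>0$ and $k\ge0$, the covert capacity region $\mathcal C(k)$ is the closure of the set of pairs $(r_1,r_2)\in\mathbb R_+^2$ for which some sequence of codes satisfies
\[
\liminf_{n\to\infty}\frac{\log M_i}{\sqrt{n\delta}}\ge r_i,\quad
\limsup_{n\to\infty}\frac{\log K}{\sqrt{n\delta}}\le k,\quad
P_e^{(n)}\to0,\quad
\limsup_{n\to\infty}\D{\widehat Q^n}{Q_{00}^{\otimes n}}\le\delta.
\]
\end{definition}

None of our bounds depends on $\delta$. Our codes are deterministic, and for $k=0$ they use no key at all. Our converse also covers encoders with private randomness.

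To quantify the eavesdropper's advantage, we weaken the users' links and leave the eavesdropper's channel unchanged.

\begin{definition}\label{def:att}
For $\eps\in(0,1]$, an $\eps$-attenuation of $W$ is any two-way channel that has the same joint law of the noises as $W$ and the same laws $Q_x$, and in which $(Y_1,Y_2)$ has law $(1-\eps)P_{00}+\eps P_x$ under the input $x$. Its covert capacity region is denoted by $\mathcal C_\eps(k)$.
\end{definition}

\section{Preliminaries: Gated Pulses}\label{sec:prelim}

A pulse of probability $p$ contributes a relative entropy of order $p^2$ to an observer. If the decision to send it depends on the noise, different observers assign it different probabilities. This section quantifies the resulting advantage. We state everything for User 1; the statements for User 2 follow by exchanging the users.

\subsection{Gates}

A \emph{gate} of length $m\ge0$ is a nonempty set $\mathcal G\subseteq\mathcal Y_1^m$. It defines a \emph{gated channel} with input $b\in\{0,1\}$, which operates on frames of $m+1$ channel uses. User 2 is silent throughout the frame. User 1 is silent for $m$ uses and then sends a pulse if and only if $b=1$ and $Y_1^m\in\mathcal G$. For $m=0$, it simply sends $b$. Let $\widetilde P_b$ and $\widetilde Q_b$ be the laws of the frame observed by User 2 and by the eavesdropper. Successive frames form a memoryless channel, and $\widetilde Q_0=Q_{00}^{\otimes(m+1)}$.

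Three numbers, computed for i.i.d.\ noises, describe a gate:
\[
\pi\eqdef\Prob(Y_1^m\in\mathcal G),\quad
\sigma_Y\eqdef\E\big[\Prob(Y_1^m\in\mathcal G|Y_2^m)^2\big],\quad
\sigma_Z\eqdef\E\big[\Prob(Y_1^m\in\mathcal G|Z^m)^2\big].
\]
The product gate $\mathcal G^\ell$ has length $\ell m$ and parameters $\pi^\ell,\sigma_Y^\ell,\sigma_Z^\ell$.

\begin{lemma}\label{lm:gate}
Every gated channel satisfies $\widetilde P_1\ll\widetilde P_0$, $\widetilde Q_1\ll\widetilde Q_0$, and
\[
\D{\widetilde P_1}{\widetilde P_0}\ge2\,\TV{P^{(2)}_{10}}{P^{(2)}_{00}}^2\sigma_Y,\qquad
\D{\widetilde Q_1}{\widetilde Q_0}\le\chi_2(\widetilde Q_1\Vert\widetilde Q_0)=\chi_2(Q_{10}\Vert Q_{00})\,\sigma_Z.
\]
\end{lemma}

\begin{lemma}\label{lm:variance}
If the noises satisfy $\mathrm{Var}(\E[g(Y_1)|Y_2])>\mathrm{Var}(\E[g(Y_1)|Z])$ for some $g:\mathcal Y_1\to\mathbb R$, then some gate has $\sigma_Y>\sigma_Z$.
\end{lemma}
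\begin{IEEEproof}
Both lemmas are proved in Appendix~\ref{app:gates}.
\end{IEEEproof}

Taking powers of such a gate makes $\sigma_Y/\sigma_Z$ as large as we wish. The price is that the gate opens rarely.

\subsection{Hypercontractivity}

\begin{definition}
Let $\theta_1$ be the largest $\theta\in[0,1]$ such that every distribution $\nu$ on $\mathcal Y_1\times\mathcal Y_2$ satisfies
\begin{equation}\label{eq:hc}
(1+\theta)\D{\nu^{(1)}}{P^{(1)}_{00}}+\D{\nu^{(2)}}{P^{(2)}_{00}}\le2\,\D\nu{P_{00}}.
\end{equation}
Define $\theta_2$ by exchanging the users. The hypercontractivity indices are $q_i\eqdef2/(1-\theta_i)\in[2,\infty]$, and $q\eqdef\min\{q_1,q_2\}$.
\end{definition}

By~\cite{Carlen,Nair}, inequality~\eqref{eq:hc} is equivalent to $\|\E[f(Y_1)|Y_2]\|_2\le\|f(Y_1)\|_{2/(1+\theta)}$ for all $f$. By duality, $q_1$ is the largest $s$ such that $\|\E[g(Y_2)|Y_1]\|_s\le\|g(Y_2)\|_2$ for all $g$. Our proofs use only~\eqref{eq:hc}.

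\begin{lemma}\label{lm:hc}
The following statements hold.
\begin{enumerate}
\item $\theta_1>0$, and $\theta_1=1$ if and only if the users' noises are independent.
\item If $\theta_1<\theta\le1$, some gate has $0<\pi<1$ and $\sigma_Y\ge\pi^{1+\theta}$.
\item If $0\le\theta<\theta_1$, there exist $\kappa,\eps_0>0$ such that, for all $\nu$ and all $P$ with $\TV P{P_{00}}\le\eps_0$,
\[
(1+\theta)\D{\nu^{(1)}}{P^{(1)}}+\D{\nu^{(2)}}{P^{(2)}}\le(2-3\kappa)\D\nu P.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hc}.
\end{IEEEproof}

\section{Main Results}\label{sec:main}

Our first result involves only the law of the noises. It places no restriction on how well the eavesdropper detects a pulse, beyond the assumptions of Section~\ref{sec:model}.

\begin{theorem}\label{thm:positive}
Suppose that, for $(i,j)=(1,2)$ or $(i,j)=(2,1)$, some function $g$ satisfies
\begin{equation}\label{eq:var}
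\mathrm{Var}(\E[g(Y_i)|Y_j])>\mathrm{Var}(\E[g(Y_i)|Z])
\end{equation}
under the input $00$. Then $\mathcal C(0)$ contains a pair with $r_1>0$ and $r_2>0$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:ach1}.
\end{IEEEproof}

Condition~\eqref{eq:var} compares two quadratic forms and is checked by an eigenvalue computation. It holds if one user's noise has a larger maximal correlation with the other user's noise than with the eavesdropper's. In particular, it holds if the users' noises are dependent and the eavesdropper's noise is independent of them. Our main result determines the throughputs in that case.

\begin{theorem}\label{thm:region}
Suppose that $Z$ is independent of $(Y_1,Y_2)$ under the input $00$.
\begin{enumerate}
\item If the users' noises are dependent, then $2<q_i<\infty$. Define
\[
\mathcal R_\eps(k)\eqdef\left\{(r_1,r_2)\in\mathbb R_+^2:\ r_i\le\eps^2\min\{1,k+\eps^q\}^{1-2/q_i},\ i=1,2\right\}.
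\]
For every $\mu>0$ there exists $\eps_0>0$ such that, for all $\eps\le\eps_0$ and all $k\ge0$,
\[
\eps^{\mu}\,\mathcal R_\eps(k)\subseteq\mathcal C_\eps(k)\subseteq\eps^{-\mu}\,\mathcal R_\eps(k).
\]
In particular, the keyless covert sum capacity is $\eps^{q+o(1)}$ as $\eps\to0$.
\item If the users' noises are independent, the keyless covert sum capacity is $O(\eps^a)$ for every $a>0$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:ach2} and~\ref{sec:converse}.
\end{IEEEproof}

The region has three regimes. For $k\ge1$, the key is not a bottleneck and both throughputs are $\eps^{2+o(1)}$. For $\eps^q\le k\le1$, the throughput of User $i$ grows as the fractional power $k^{\theta_i}$ of the key throughput. For $k\le\eps^q$, the key no longer affects the exponents.

The theorem also measures the value of two-way cooperation. Suppose that $q_1<q_2$ and $k=0$. User 2 then attains the exponent $2+\theta_2q_1$, by using part of User 1's message as a key. If User 1 were silent, the exponent could be no better than $q_2=2+\theta_2q_2$ (Remark~\ref{rem:silent}). The gain from cooperation is therefore polynomial in $1/\eps$.

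\begin{remark}
Theorem~\ref{thm:region} concerns weak links and determines exponents, not constants. We do not prove that~\eqref{eq:var} is necessary, nor that the keyless capacity is exactly zero for independent noises. The outer bound holds for every joint law of the noises, but we prove it tight only when the eavesdropper's noise is independent.
\end{remark}

As an example, let $N_1,N_2$ be uniform bits with correlation coefficient $\rho\in(0,1)$. Let $E$ be an independent Bernoulli($\eps$) variable, and set
\[
Y_1=N_1\vee(E\wedge X_2),\qquad Y_2=N_2\vee(E\wedge X_1).
\]
The eavesdropper observes the inputs through any channel with independent noise that satisfies the third assumption of Section~\ref{sec:model}. The gate consisting of the all-one sequence has $\sigma_Y/\sigma_Z=(1+\rho^2)^m$. By Lemma~\ref{lm:gate}, User 2 has the better gated channel once $(1+\rho^2)^m>2\chi_2(Q_{10}\Vert Q_{00})/\eps^2$. Bonami's sharp inequality~\cite{Bonami} gives $q_1=q_2=1+\rho^{-2}$. Each user's best keyless throughput is therefore
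\[
\eps^{1+\rho^{-2}+o(1)}.
\]
Table~\ref{tab:ex} lists some values.

\begin{table}[ht]
\centering
\caption{Exponents for uniform binary noises with correlation $\rho$.}\label{tab:ex}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\rho$ & 0.9 & 0.7 & 0.5 & 0.3\\ \hline
exponent $q$ of $\eps$ without a key & 2.23 & 3.04 & 5 & 12.11\\ \hline
exponent $\theta_i$ of the key throughput & 0.105 & 0.342 & 0.6 & 0.835\\ \hline
\end{tabular}
\end{table}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:positive}}\label{sec:ach1}

Both achievability results come from one inner bound. Fix a gate of length $m_i$ for each user $i$. For its gated channel, write $D_i^P=\D{\widetilde P_1}{\widetilde P_0}$, $D_i^Q=\D{\widetilde Q_1}{\widetilde Q_0}$, and $\chi_i=\chi_2(\widetilde Q_1\Vert\widetilde Q_0)$. All three are positive.

\begin{proposition}\label{prop:inner}
If $0<w_i\le\frac{1}{2\sqrt{(m_i+1)\chi_i}}$ for $i=1,2$ and
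\begin{equation}\label{eq:balance}
k+w_1D_1^P+w_2D_2^P>w_1D_1^Q+w_2D_2^Q,
\end{equation}
then $(w_1D_1^P,w_2D_2^P)\in\mathcal C(k)$.
\end{proposition}

\begin{IEEEproof}
The users transmit one after the other. As in~\cite{EKNB}, a secret part of one message is reused as a key.

\textit{a) Point-to-point codes:} We use the following version of the coding theorem of~\cite{Bloch}, proved in Appendix~\ref{app:p2p}.

\begin{lemma}\label{lm:p2p}
Consider a binary-input memoryless channel with output laws $\widetilde P_1\ll\widetilde P_0$ at the receiver and $\widetilde Q_1\ll\widetilde Q_0$ at the eavesdropper. Let $\alpha=\Theta(n^{-1/2})$ and $\widetilde Q_\alpha=(1-\alpha)\widetilde Q_0+\alpha\widetilde Q_1$. Let a secret message $W^s$, a public message, and a key be independent and uniform, with sizes $M^s,M^p,K$ such that
\[
\limsup_{n\to\infty}\frac{\log (M^sM^p)}{n\alpha}<\D{\widetilde P_1}{\widetilde P_0},\qquad
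\liminf_{n\to\infty}\frac{\log (M^pK)}{n\alpha}>\D{\widetilde Q_1}{\widetilde Q_0}.
\]
For large $n$, there is a deterministic code whose error probability and whose distance $\TV{P_{W^sZ^n}}{P_{W^s}\times\widetilde Q_\alpha^{\otimes n}}$ are both at most $e^{-c\sqrt n}$.
\end{lemma}

\textit{b) Key allocation:} If $k+w_i(D_i^P-D_i^Q)\le0$ for both $i$, adding the two inequalities contradicts~\eqref{eq:balance}. We may thus assume that $k+w_1D_1^P>w_1D_1^Q$. For $r_i<w_iD_i^P$ close enough to $w_iD_i^P$, we can choose $u$ with
\[
w_1D_1^Q-r_1<u<\min\{k,\ k+r_2-w_2D_2^Q\}.
\]
Note that $u>-r_1$. User $i$ is given $n_i=\lfloor n/(2m_i+2)\rfloor$ frames of its gated channel, with $\alpha_i=w_i\sqrt{n\delta}/n_i$. User 1 goes first, and any remaining channel uses are silent.

User 1 sends a message of throughput $r_1$. If $u\ge0$, it uses a part of $S$ of throughput $u$ as its key. If $u<0$, it uses no key and treats a part $W_1^s$ of its message, of throughput $-u$, as secret. In both cases, its public message and key have total throughput $r_1+u>w_1D_1^Q$.

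User 2 then sends a public message of throughput $r_2$. Its key consists of the unused part of $S$ and its estimate of $W_1^s$, and has throughput $k-u$. Since $r_2+k-u>w_2D_2^Q$, Lemma~\ref{lm:p2p} applies to both phases.

\textit{c) Reliability and covertness:} Suppose first that User 2 is handed the true $W_1^s$. The error probability is then at most $2e^{-c\sqrt n}$. The eavesdropper's first observation is within $e^{-c\sqrt n}$ of an i.i.d.\ sequence independent of User 2's key and message. Its second observation depends on the first only through that key. Hence the law of $Z^n$ is within $2e^{-c\sqrt n}$ of the product $Q^*$ of the two target laws and the law of the silent uses. The actual scheme differs only when User 2 decodes incorrectly. Therefore $P_e^{(n)}\to0$ and $v\eqdef\TV{\widehat Q^n}{Q^*}\le3e^{-c\sqrt n}$.

The schedule is fixed, so the input $11$ never occurs, even after a decoding error. Both $\widehat Q^n$ and $Q^*$ are thus absolutely continuous with respect to $Q_{00}^{\otimes n}$. Their entropies differ by at most $vn\log|\mathcal Z|+h_b(v)$, and their cross-entropies with $Q_{00}^{\otimes n}$ differ by $O(vn)$. Consequently,
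\[
\D{\widehat Q^n}{Q_{00}^{\otimes n}}=\D{Q^*}{Q_{00}^{\otimes n}}+o(1)\le\sum_{i=1}^2n_i\alpha_i^2\chi_i+o(1)\le\delta+o(1).
\]
\end{IEEEproof}

To prove Theorem~\ref{thm:positive}, suppose that~\eqref{eq:var} holds with $i=1$. By Lemmas~\ref{lm:gate} and~\ref{lm:variance}, a large enough power of some gate has $D_1^P>D_1^Q$. Give User 2 the gate of length $0$. For any admissible $w_1$, condition~\eqref{eq:balance} then holds with $k=0$ once $w_2>0$ is small enough.

\subsection{Achievability Proof of Theorem~\ref{thm:region}}\label{sec:ach2}

Only the first statement has an achievability part. Lemma~\ref{lm:hc} gives $0<\theta_i<1$. Assume that $q=q_1$, and fix $\mu>0$. Since $(1-\theta_1)q=2$, we can choose $\theta_i^+\in(\theta_i,1)$ such that
\begin{equation}\label{eq:thetaplus}
(\theta_i^+-\theta_i)q\le\mu\quad(i=1,2),\qquad(1-\theta_1^+)(q+\mu)>2.
\end{equation}
Let $\bar k=\min\{1,k+\eps^q\}$ and $p=\bar k\eps^\mu$. For each user, take the gate that Lemma~\ref{lm:hc} provides for $\theta_i^+$, and raise it to the smallest power for which $\pi\le p$. The resulting gate has
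\[
cp\le\pi\le p,\qquad \sigma_Y\ge\pi^{1+\theta_i^+},\qquad\sigma_Z=\pi^2,\qquad m_i\le C\log(1/\eps).
\]
The equality uses the independence of the eavesdropper's noise. The constants do not depend on $k$ or $\eps$.

Take the largest $w_i$ allowed in Proposition~\ref{prop:inner}. Attenuation multiplies the total variation distance in Lemma~\ref{lm:gate} by $\eps$, so
\[
w_iD_i^Q\le Cp,\qquad w_iD_i^P\ge\frac{c\,\eps^2p^{\theta_i^+}}{\sqrt{\log(1/\eps)}}.
\]
We now check~\eqref{eq:balance} for small $\eps$. If $k\ge\eps^q$, then $p\le2k\eps^\mu$, so $k$ alone exceeds the right-hand side. If $k<\eps^q$, then $p\le2\eps^{q+\mu}$, and~\eqref{eq:thetaplus} gives
\[
\frac{w_1D_1^P}{p}\ge\frac{c\,\eps^{2-(1-\theta_1^+)(q+\mu)}}{\sqrt{\log(1/\eps)}}\longrightarrow\infty.
\]
In that case, $w_1D_1^P$ alone exceeds the right-hand side.

Finally, $\bar k\ge\eps^q$ and~\eqref{eq:thetaplus} give $w_iD_i^P\ge\eps^{2+3\mu}\bar k^{\theta_i}$ for small $\eps$. Since $\theta_i=1-2/q_i$ and $\mu$ is arbitrary, the first inclusion follows.

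\subsection{Converse Proof of Theorem~\ref{thm:region}}\label{sec:converse}

We prove a more general bound, in which the eavesdropper's output may depend arbitrarily on the users' outputs.

\begin{proposition}\label{prop:converse}
Let $0<\vartheta_i<\theta_i$ for $i=1,2$. Set $\vartheta=\min\{\vartheta_1,\vartheta_2\}$ and $\bar q=2/(1-\vartheta)$. There exist $C,\eps_0>0$, depending only on $P_{00},\beta,\vartheta_1,\vartheta_2$, with the following property. If $\TV{P_x}{P_{00}}\le\eps\le\eps_0$ for all $x$, then every $(r_1,r_2)\in\mathcal C(k)$ satisfies
\[
r_i\le C\eps^2\min\{1,k+\eps^{\bar q}\}^{\vartheta_i},\qquad i=1,2.
\]
\end{proposition}

An $\eps$-attenuation satisfies this hypothesis. For dependent noises, the factor $\min\{1,k+\eps^{\bar q}\}^{\vartheta_i}$ is at most $\eps^{-(q-\bar q)-q(\theta_i-\vartheta_i)}\bar k^{\theta_i}$. Choosing $\vartheta_i$ close to $\theta_i$ gives the second inclusion of Theorem~\ref{thm:region}. For independent noises, $\theta_1=\theta_2=1$, and letting $\vartheta_1=\vartheta_2$ approach $1$ gives the second statement.

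\begin{IEEEproof}
Fix a code with $P_e^{(n)}\le\frac12$ and $\delta_n\eqdef\D{\widehat Q^n}{Q_{00}^{\otimes n}}<\infty$. Let $Y_{1,0}$ and $Y_{2,0}$ be the users' private randomness, independent of each other and of $T\eqdef(W_1,W_2,S)$. Write
\[
V_i^t=(Y_{i,0},\dots,Y_{i,t}),\qquad V_i=V_i^n,\qquad V=(V_1,V_2),\qquad X_t=(X_{1,t},X_{2,t}).
\]
Thus $X_{i,t}$ is a function of $(T,V_i^{t-1})$. Set
\[
L\eqdef1+\delta_n+\log(M_1M_2K),\qquad N\eqdef\sum_{t=1}^n\Prob(X_t\ne00).
\]
An \emph{auxiliary} is any random variable $U$ jointly distributed with $(T,V)$. For $\{i,j\}=\{1,2\}$, define the \emph{predictable weight}
\[
\mathcal E_i(U)\eqdef\sum_{t=1}^n\E\big[\Prob(X_{i,t}=1|T,U,V_j)^2\big]\le N,
\]
and let $\mathcal E(U)=\mathcal E_1(U)+\mathcal E_2(U)$. It measures how well User $j$ could locate the pulses of User $i$ if it were told $T$ and $U$.

\textit{a) Relative entropy analysis:} Covertness limits the prediction of pulses by an observer who does not see the other user's outputs.

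\begin{lemma}\label{lm:warden}
We have $N\le\sqrt{n\delta_n}/\beta$. For every auxiliary $U$ and $i=1,2$,
\[
\beta^2\sum_{t=1}^n\E\big[\Prob(X_{i,t}=1|T,U)^2\big]\le L+2\,\I(U;V_i|T).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:warden}.
\end{IEEEproof}

\textit{b) Dependence analysis:} Fix $\theta_i'\in(\vartheta_i,\theta_i)$. The next lemma shows that interaction damages hypercontractivity only in proportion to the predictable weight.

\begin{lemma}\label{lm:defect}
There exist $\kappa,C_0,\eps_0>0$ such that, for $\eps\le\eps_0$, every auxiliary $U$, and $\{i,j\}=\{1,2\}$,
\[
(1+\theta_i')\I(U;V_i|T)+\I(U;V_j|T)\le(2-\kappa)\I(U;V|T)+C_0\eps^2\mathcal E(U).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:defect}.
\end{IEEEproof}

Define the defect
\[
\Delta\eqdef\sup_U\big\{C_0\eps^2\mathcal E(U)-\kappa\,\I(U;V|T)\big\},
\]
which is nonnegative and finite. Every auxiliary then satisfies
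\begin{equation}\label{eq:defect}
(1+\theta_i')\I(U;V_i|T)+\I(U;V_j|T)\le2\,\I(U;V|T)+\Delta.
\end{equation}

\textit{c) Prediction analysis:} We next bound the predictable weight in terms of the defect. This is the central step.

\begin{lemma}\label{lm:key}
For every auxiliary $U$, let $G=L+\Delta+\I(U;V|T)$. Then $\mathcal E_i(U)\le C\,G^{\vartheta_i}N^{1-\vartheta_i}$ for $i=1,2$.
\end{lemma}

\begin{IEEEproof}
Take $i=1$, and write $\theta=\theta_1'$ and $\mathcal E_1=\mathcal E_1(U)$. If $\mathcal E_1\le G$, the claim follows from $\mathcal E_1\le N$. Otherwise, set $\lambda=G/\mathcal E_1<1$ and $p_t=\Prob(X_{1,t}=1|T,U,V_2)$.

We mark a few pulses at random, favoring those that User 2 expects. Given $(T,U,V)$, let $J_1,\dots,J_n$ be independent bits with
\[
\Prob(J_t=1|T,U,V)=\lambda X_{1,t}\,p_t,
\]
and let $J=(J_1,\dots,J_n)$. Then $\Prob(J_t=1|T,U,V_2)=\lambda p_t^2$, so the expected number of marks is $\lambda\mathcal E_1=G$. Write
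\begin{gather*}
H=\Ent(J|T,U),\qquad H_i=\Ent(J|T,U,V_i),\qquad H_{12}=\Ent(J|T,U,V),\\
I=H-H_1,\qquad h=H_1-G\log\tfrac1\lambda.
\end{gather*}
We derive three inequalities.

First, hypercontractivity bounds $I$ from above. With $\Sigma=\lambda\sum_t\E[p_t^2\log(1/p_t)]$, the bounds on $h_b$ give
\[
H_{12}=\sum_t\E[h_b(\lambda X_{1,t}p_t)]\ge G\log\tfrac1\lambda+\Sigma,\qquad
H_2\le\sum_t\E[h_b(\lambda p_t^2)]\le G\log\tfrac e\lambda+2\Sigma.
\]
Hence $H_2-2H_{12}\le G-G\log\frac1\lambda$. Apply~\eqref{eq:defect} to the auxiliary $(U,J)$. Dropping the nonnegative terms $\I(U;V_i|T)$ and using $2\,\I(U;V|T)+\Delta\le2G$, we obtain
\[
(1+\theta)(H-H_1)+(H-H_2)\le2(H-H_{12})+2G.
\]
Rearranging gives
\begin{equation}\label{eq:one}
\theta I\le H_1+H_2-2H_{12}+2G\le h+3G.
\end{equation}

Second, marks fall only on pulses, and the pulses are functions of $(T,V_1)$. By the log-sum inequality,
\[
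H_1\le\sum_t\Ent(J_t|X_{1,t})\le\sum_t\Prob(J_t=1)\log\frac{e\,\Prob(X_{1,t}=1)}{\Prob(J_t=1)}\le G\log\frac{eN}{G}.
\]
Therefore
\begin{equation}\label{eq:two}
h\le G\log(eN/\mathcal E_1).
\end{equation}

Third, covertness bounds $I$ from below. Let $\xi=\theta/\vartheta_1-1>0$ and $\eta=\xi\beta^2/2$. Condition on a value of $F_t=(T,U,J^{t-1})$. Let $a$ and $s$ be the conditional probabilities of $X_{1,t}=1$ and of $J_t=1$. Since $J_t=1$ forces $X_{1,t}=1$, the conditional mutual information between $J_t$ and $V_1$ is at least $s\log(1/a)$. By concavity of the logarithm,
\[
h_b(s)-2s\log\frac1a+s\log\eta=(1-s)\log\frac1{1-s}+s\log\frac{\eta a^2}{s}\le\log(1+\eta a^2)\le\eta a^2.
\]
We average over $F_t$, sum over $t$, and use the chain rules for $H$ and $I$. Jensen's inequality and Lemma~\ref{lm:warden}, applied to $(U,J)$, then give
\begin{align*}
H-2I+G\log\eta&\le\eta\sum_t\E\big[\Prob(X_{1,t}=1|T,U,J)^2\big]\\
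&\le\eta\beta^{-2}\big(L+2\,\I(U;V_1|T)+2I\big)\le\xi G+\xi I.
\end{align*}
Since $H-2I=H_1-I$, this reads
\begin{equation}\label{eq:three}
H_1\le(1+\xi)I+CG.
\end{equation}

We now combine~\eqref{eq:three}, \eqref{eq:one}, and~\eqref{eq:two}, using $(1+\xi)/\theta=1/\vartheta_1$:
\[
G\log\frac{\mathcal E_1}G=H_1-h\le\Big(\frac1{\vartheta_1}-1\Big)h+CG\le\Big(\frac1{\vartheta_1}-1\Big)G\log\frac{eN}{\mathcal E_1}+CG.
\]
Dividing by $G$ and exponentiating yields $\mathcal E_1^{1/\vartheta_1}\le C\,G\,N^{1/\vartheta_1-1}$.
\end{IEEEproof}

\textit{d) Throughput analysis:} Because $\mathcal E_i(U)\le N$, Lemma~\ref{lm:key} remains true with $\vartheta$ in place of $\vartheta_i$. By Young's inequality, for every $\tau>0$ there is a constant $C_\tau$ such that all auxiliaries satisfy
\begin{equation}\label{eq:young}
\eps^2\mathcal E(U)\le\tau\big(L+\Delta+\I(U;V|T)\big)+C_\tau\eps^{\bar q}N.
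\end{equation}
Choose $\tau$ with $C_0\tau\le\min\{\kappa,\frac12\}$ and substitute in the definition of $\Delta$. This gives $\Delta\le\frac12(L+\Delta)+C\eps^{\bar q}N$, that is,
\begin{equation}\label{eq:Delta}
\Delta\le L+C\eps^{\bar q}N.
\end{equation}

Let $U_0$ be a constant auxiliary, and let $R_t$ denote the law $P_x^{(2)}$ for $x=(0,X_{2,t})$. Then $R_t$ is determined by $(W_2,S,V_2^{t-1})$. The law of $Y_{2,t}$ given $(T,V_2^{t-1})$ is within $2\eps\,\Prob(X_{1,t}=1|T,V_2^{t-1})$ of $R_t$ in total variation. For small $\eps_0$, the masses of $R_t$ are bounded away from zero. Fano's inequality, the bound $\mathbb D\le\chi_2$, and Jensen's inequality therefore give
\[
\tfrac12\log M_1-\log2\le\I(W_1;V_2|W_2,S)\le\sum_t\E\big[\D{P_{Y_{2,t}|T,V_2^{t-1}}}{R_t}\big]\le C\eps^2\mathcal E_1(U_0).
\]
The same argument applies to $M_2$, so that
\begin{equation}\label{eq:fano}
\log M_i\le2\log2+C\eps^2\mathcal E_i(U_0).
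\end{equation}
Insert~\eqref{eq:fano} in the definition of $L$, and then use~\eqref{eq:young} and~\eqref{eq:Delta}. For $\tau$ small enough, we obtain
\[
L\le\tfrac12L+C(1+\delta_n+\log K+\eps^{\bar q}N).
\]
Hence $L+\Delta\le C(1+\delta_n+\log K+\eps^{\bar q}N)$. Using Lemma~\ref{lm:key} and $\mathcal E_i\le N$ in~\eqref{eq:fano},
\[
\log M_i\le2\log2+C\eps^2\min\Big\{N,\ (1+\delta_n+\log K+\eps^{\bar q}N)^{\vartheta_i}N^{1-\vartheta_i}\Big\}.
\]
It remains to substitute $N\le\sqrt{n\delta_n}/\beta$, divide by $\sqrt{n\delta}$, and let $n\to\infty$.
\end{IEEEproof}

\begin{remark}\label{rem:silent}
If User 1 never sends a pulse, then $\mathcal E_1(U)=0$ for all $U$. Step d) is then valid with $\vartheta=\vartheta_2$, which limits the keyless throughput of User 2 to $\eps^{q_2+o(1)}$.
\end{remark}

\appendices

\section{Proofs of Lemmas~\ref{lm:gate} and~\ref{lm:variance}}\label{app:gates}

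For Lemma~\ref{lm:gate}, the first $m$ outputs of a frame have the same law under $b=0$ and $b=1$. Under $b=1$ and given $Y_2^m$, User 2's last output has law
\[
P^{(2)}_{00}+\Prob(Y_1^m\in\mathcal G|Y_2^m)\big(P^{(2)}_{10}-P^{(2)}_{00}\big).
\]
The chain rule and Pinsker's inequality give the first bound. Similarly, given $Z^m$, the eavesdropper's last output has law $Q_{00}+\Prob(Y_1^m\in\mathcal G|Z^m)(Q_{10}-Q_{00})$, which gives the identity for $\chi_2$. Absolute continuity follows from the assumptions of Section~\ref{sec:model}.

For Lemma~\ref{lm:variance}, an affine change of $g$ followed by rounding gives an integer $\ell$ and a function $f:\mathcal Y_1\to\{0,\frac1\ell,\dots,1\}$ such that
\begin{equation}\label{eq:gap}
\E\big[\E[f(Y_1)|Y_2]^2\big]>\E\big[\E[f(Y_1)|Z]^2\big].
\end{equation}
This inequality would be impossible if $Y_1$ were a function of $Z$, so $\Ent(Y_1|Z)>0$. Privacy amplification~\cite[Ch.~17]{CK} then provides, for any $\xi>0$, an integer $m$ and a map $\phi:\mathcal Y_1^{m-1}\to\{1,\dots,\ell\}$ with the following property: the pair $(\phi(Y_1^{m-1}),Z^{m-1})$ is within $\xi$ in total variation of a pair whose first component is uniform and independent of $Z^{m-1}$.

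Let $\mathcal G=\{y^m:\phi(y^{m-1})\le\ell f(y_m)\}$. Then $\Prob(Y_1^m\in\mathcal G|Z^m)$ is within $\xi$ of $\E[f(Y_{1,m})|Z_m]$ in mean absolute value. Likewise, $\Prob(Y_1^m\in\mathcal G|Y_{2,m})$ is within $\xi$ of $\E[f(Y_{1,m})|Y_{2,m}]$. Using Jensen's inequality for the first bound,
\[
\sigma_Y\ge\E\big[\E[f(Y_1)|Y_2]^2\big]-2\xi,\qquad\sigma_Z\le\E\big[\E[f(Y_1)|Z]^2\big]+2\xi.
\]
By~\eqref{eq:gap}, $\sigma_Y>\sigma_Z$ for small $\xi$.

\section{Proof of Lemma~\ref{lm:hc}}\label{app:hc}

For $P$ of full support and $\nu\ne P$, let $F_i(\nu,P)=\D{\nu^{(i)}}{P^{(i)}}/\D\nu P\in[0,1]$. Let $\mathcal F$ be the closure of the set of pairs $(F_1,F_2)(\nu,P_{00})$.

Consider any sequences $P_n\to P_{00}$ and $\nu_n\ne P_n$. Along a subsequence, one of two cases occurs.
\begin{itemize}
\item $\nu_n\to\nu\ne P_{00}$. Then $F_i(\nu_n,P_n)\to F_i(\nu,P_{00})$.
\item $\nu_n\to P_{00}$ and $(\nu_n-P_n)/\TV{\nu_n}{P_n}\to\varphi P_{00}$, for a nonzero function $\varphi$ of mean zero. A second-order expansion gives $F_i(\nu_n,P_n)\to\E[\E[\varphi|Y_i]^2]/\E[\varphi^2]$. This is also the limit of $F_i((1+s\varphi)P_{00},P_{00})$ as $s\to0$.
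\end{itemize}
Hence every limit point of $(F_1,F_2)(\nu_n,P_n)$ lies in $\mathcal F$, and every point of $\mathcal F$ has one of these two forms.

For the first statement, note that $(1,1)\notin\mathcal F$. Otherwise, $\nu/P_{00}$ or $\varphi$ would be both a function of $y_1$ alone and a function of $y_2$ alone. By full support it would be constant, a contradiction. Thus $F_1+F_2\le2-c$ on $\mathcal F$, which gives $\theta_1>0$. If the noises are independent, then $F_1+F_2\le1$, so $\theta_1=1$. Conversely, if $\theta_1=1$, apply~\eqref{eq:hc} to $\nu=\nu^{(1)}P_{Y_2|Y_1}$, where the conditional law is that of the noises. It forces $\nu^{(2)}=P^{(2)}_{00}$ for every $\nu^{(1)}$, which means independence.

For the third statement, every point of $\mathcal F$ satisfies $(1+\theta_1)F_1+F_2\le2$ and $F_2\le1$. Therefore $(1+\theta)F_1+F_2<2$ on $\mathcal F$, and by compactness it is at most $2-4\kappa$ for some $\kappa>0$. The statement about limit points then gives the bound $2-3\kappa$ for all $P$ close enough to $P_{00}$.

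For the second statement, choose $\nu$ with rational entries that violates~\eqref{eq:hc}. Write $d_i=\D{\nu^{(i)}}{P^{(i)}_{00}}$ and $d=\D\nu{P_{00}}$. Then $(1+\theta)d_1>2d-d_2\ge0$. For $m$ such that $\nu$ is a type, let $\mathcal G$ and $\mathcal G'$ be the type classes of $\nu^{(1)}$ and $\nu^{(2)}$. The standard estimates for types~\cite[Ch.~2]{CK} give $\pi\le e^{-md_1}<1$. Together with the Cauchy--Schwarz inequality, they also give
\[
\sigma_Y\ge\frac{\Prob(Y_1^m\in\mathcal G,\,Y_2^m\in\mathcal G')^2}{\Prob(Y_2^m\in\mathcal G')}\ge(m+1)^{-2|\mathcal Y_1||\mathcal Y_2|}e^{-m(2d-d_2)}.
\]
For large $m$, the right-hand side exceeds $e^{-m(1+\theta)d_1}\ge\pi^{1+\theta}$.

\section{Proof of Lemma~\ref{lm:p2p}}\label{app:p2p}

Draw $M^sM^pK$ codewords with i.i.d.\ Bernoulli($\alpha$) entries. Let $\imath_Y$ and $\imath_Z$ be the information densities between a codeword and the outputs of the receiver and the eavesdropper. For any $\gamma$, threshold decoding has expected error probability at most
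\[
\Prob(\imath_Y\le\gamma)+M^sM^pe^{-\gamma}.
\]
For any $\gamma'$ and each value of $W^s$, the soft covering lemma~\cite{Hayashi,Cuff} bounds the expected total variation distance between the eavesdropper's law and $\widetilde Q_\alpha^{\otimes n}$ by
\[
\Prob(\imath_Z>\gamma')+\tfrac12\sqrt{e^{\gamma'}/(M^pK)}.
\]
Each density is a sum of $n$ i.i.d.\ terms. By absolute continuity, a term is $O(\alpha)$ when the input is $0$ and bounded when it is $1$. Its second moment is thus $O(\alpha)$. Its mean is $\alpha\D{\widetilde P_1}{\widetilde P_0}+O(\alpha^2)$ for $\imath_Y$ and $\alpha\D{\widetilde Q_1}{\widetilde Q_0}+O(\alpha^2)$ for $\imath_Z$.

Choose $\gamma/(n\alpha)$ and $\gamma'/(n\alpha)$ as constants strictly between the two sides of the respective hypotheses. By Bernstein's inequality, all four terms are at most $e^{-cn\alpha}$. Some codebook does at least as well as the average for the sum of the two criteria.

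\section{Proof of Lemma~\ref{lm:warden}}\label{app:warden}

By the definition of $\beta$, any distribution $\omega$ on input pairs satisfies
\begin{equation}\label{eq:beta}
\mathbb V\Big(\sum_x\omega(x)Q_x,\,Q_{00}\Big)\ge\beta\,(1-\omega(00)).
\end{equation}
Superadditivity of relative entropy with respect to a product law, Pinsker's inequality, and the Cauchy--Schwarz inequality give
\[
\delta_n\ge\sum_t\D{P_{Z_t}}{Q_{00}}\ge2\beta^2\sum_t\Prob(X_t\ne00)^2\ge2\beta^2N^2/n.
\]
This proves the first claim.

The second claim depends only on the joint law of $(T,V_i,U)$. We may therefore assume that, given $(T,V_i)$, the variable $U$ is independent of all other outputs. With $\Omega^t=(V_1^t,V_2^t,Z^t)$, we then have $\I(U;\Omega^n|T)=\I(U;V_i|T)$. Let $A_t=P_{Z_t|T,U}$ and $B_t=\E[Q_{X_t}|T,U]$. These laws may differ, because $U$ can depend on the noise at time $t$. By superadditivity,
\[
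\sum_t\E[\D{A_t}{Q_{00}}]\le\E[\D{P_{Z^n|T,U}}{Q_{00}^{\otimes n}}]=\delta_n+\I(T,U;Z^n)\le L+\I(U;V_i|T).
\]
The law of $Z_t$ given $(T,\Omega^{t-1})$ is $Q_{X_t}$. By joint convexity of relative entropy,
\[
\sum_t\E[\D{A_t}{B_t}]\le\sum_t\E[\D{P_{Z_t|T,U,\Omega^{t-1}}}{Q_{X_t}}]=\sum_t\I(U;Z_t|T,\Omega^{t-1})\le\I(U;V_i|T).
\]
Finally, \eqref{eq:beta}, the triangle inequality, and Pinsker's inequality give
\[
\beta^2\,\Prob(X_{i,t}=1|T,U)^2\le2\TV{A_t}{Q_{00}}^2+2\TV{A_t}{B_t}^2\le\D{A_t}{Q_{00}}+\D{A_t}{B_t}.
\]
Averaging and summing over $t$ completes the proof.

\section{Proof of Lemma~\ref{lm:defect}}\label{app:defect}

Take $(i,j)=(1,2)$ and write $\theta=\theta_1'$. Choose $\kappa$ and $\eps_0$ as in the third statement of Lemma~\ref{lm:hc}. Decrease them if necessary, so that $1+\theta\le2-\kappa$ and every mass of every $P_x$ is at least half the smallest mass of $P_{00}$.

We first record an elementary inequality. If the masses of $P$ and $R$ are bounded away from zero, then for every $\nu$,
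\[
\D\nu R-\D\nu P=\D PR+\sum_y(\nu(y)-P(y))\log\frac{P(y)}{R(y)}\le C\,\TV PR^2+C\,\TV\nu P\,\TV PR.
\]
Pinsker's inequality and the inequality of arithmetic and geometric means then give
\begin{equation}\label{eq:tri}
\D\nu R\le(1+\kappa)\D\nu P+C\,\TV PR^2.
\end{equation}

Fix $t\ge1$, and let $\nu$ be the law of $(Y_{1,t},Y_{2,t})$ given $(T,U,V_1^{t-1},V_2^{t-1})$. Without the conditioning on $U$, this law is $P_{X_t}$. Hence
\[
I_t\eqdef\I(U;Y_{1,t},Y_{2,t}|T,V_1^{t-1},V_2^{t-1})=\E[\D\nu{P_{X_t}}].
\]
Let $\bar\nu$ and $\bar P$ be the conditional expectations of $\nu^{(2)}$ and $P^{(2)}_{X_t}$ given $(T,U,V_2^{t-1})$. Thus $\bar\nu$ is the law of $Y_{2,t}$ given these variables. As in Section~\ref{sec:converse}, let $R_t=P^{(2)}_x$ for $x=(0,X_{2,t})$. Since $X_{2,t}$ is a function of $(T,V_2^{t-1})$, so is $R_t$, and
\[
\TV{\bar P}{R_t}\le2\eps\,\Prob(X_{1,t}=1|T,U,V_2^{t-1}).
\]
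Using~\eqref{eq:tri}, joint convexity, and Jensen's inequality, we obtain
\begin{align*}
\I(U;Y_{2,t}|T,V_2^{t-1})&\le\E[\D{\bar\nu}{R_t}]\\
&\le(1+\kappa)\E[\D{\bar\nu}{\bar P}]+C\,\E[\TV{\bar P}{R_t}^2]\\
&\le(1+\kappa)\E[\D{\nu^{(2)}}{P^{(2)}_{X_t}}]+C\eps^2\,\E\big[\Prob(X_{1,t}=1|T,U,V_2)^2\big].
\end{align*}
The same bound holds with the users exchanged. We add the two bounds with weights $1+\theta$ and $1$, and apply Lemma~\ref{lm:hc} with $P=P_{X_t}$. Since $(1+\kappa)(2-3\kappa)\le2-\kappa$,
\begin{multline}\label{eq:step}
(1+\theta)\I(U;Y_{1,t}|T,V_1^{t-1})+\I(U;Y_{2,t}|T,V_2^{t-1})\\
\le(2-\kappa)I_t+C\eps^2\,\E\big[\Prob(X_{1,t}=1|T,U,V_2)^2+\Prob(X_{2,t}=1|T,U,V_1)^2\big].
\end{multline}
At $t=0$, the variables $Y_{1,0}$ and $Y_{2,0}$ are independent given $T$, so
\[
(1+\theta)\I(U;Y_{1,0}|T)+\I(U;Y_{2,0}|T)\le(2-\kappa)\I(U;Y_{1,0},Y_{2,0}|T).
\]
Adding this inequality to the sum of~\eqref{eq:step} over $t$ proves the claim, by the chain rule. The case $(i,j)=(2,1)$ is symmetric, and we keep the smaller $\kappa$ and $\eps_0$ and the larger $C_0$ of the two cases.

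\end{document}
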